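# Discontinuous onset of Fulde-Ferrell-Larkin-Ovchinnikov order in two-dimensional polarized Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature transition from the normal phase to the FFLO state of a two-dimensional Fermi gas is usually located with the Thouless criterion and treated as a quantum critical point. We show that, in the pairing functional on which this treatment rests, the critical point is preempted at every polarization $0<p<1$. An exact evaluation of static fermion loops, combined with a variational bound, yields a three-wave pair field whose energy is below that of the normal state while the pair susceptibility is still finite. A complementary lower bound shows that the pair amplitude jumps at the true transition. The critical polarization therefore exceeds its Thouless value, which is only a spinodal. An independent four-wave construction shows that the relative shift remains nonzero in the weak-coupling limit, where the critical Zeeman field is strictly larger than the accepted value $h=\Delta_0$.

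## I. Introduction

A mismatch between the Fermi surfaces of two pairing species favors Cooper pairs of finite momentum, as proposed by Fulde and Ferrell (FF) and by Larkin and Ovchinnikov [1]. In three dimensions, mean-field theory gives a first-order transition to this FFLO state at $T=0$ [2]. In two dimensions (2D) the transition has been regarded as continuous. It is placed where the pair susceptibility diverges, at the momentum for which the two Fermi circles touch. At weak coupling this happens when the Zeeman field $h$ equals the BCS gap $\Delta_0$ [3–5].

The evidence for continuity comes from restricted families of pair fields. Burkhardt and Rainer studied planar modulations [4]. Shimahara [5] and Combescot and Mora [6] considered plane waves with equal wave-vector moduli, and the latter found a cascade of second-order transitions as $T\to0$. Sheehy [7] treated a single plane wave at arbitrary coupling. He found a continuous transition, except very close to full polarization, where a uniform superfluid intervenes.

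Theories of FFLO quantum criticality start from this continuous transition. A non-Fermi-liquid self-energy $\propto\omega^{2/3}$ was obtained for anisotropic metals in Ref. [8], and a stable renormalization-group fixed point in Ref. [9]. Most recently, Pirolo, Pisani and Pieri [10] treated the isotropic gas at all couplings with a minimal self-consistent $t$-matrix (MSCT) approach. Their critical polarization nearly coincides with the mean-field Thouless line. On that line they find a vanishing quasiparticle weight and dynamical exponents $z_b=z_f=3$.

Discontinuous transitions have been discussed in neighboring problems. For $2k_F$ density waves, Altshuler, Ioffe and Millis argued that fluctuations make the transition first order [11], a conclusion that is still debated [12]. Thermal fluctuations were found to have a similar effect on $d$-wave FFLO states [13]. Lemm and Roos recently proved the existence of a first-order transition that had been predicted numerically in a spin-imbalanced BCS functional [14]. The mechanism described here needs no fluctuations, and it concerns a line believed to be continuous.

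For the static pairing functional whose Gaussian kernel is the inverse $t$-matrix of Ref. [10], we establish three results, with bounds on all neglected terms:

(i) For every $0<p<1$, the normal state ceases to be the ground state strictly before the Thouless criterion is met.

(ii) The pair amplitude is discontinuous at the transition.

(iii) In the weak-coupling limit the critical field is $h_c=e^{r_0}\Delta_0$, where $r_0$ is a strictly positive pure number.

We do not determine the size of the shift or the structure of the ordered state.

Section II introduces the functional and a variational bound. Section III derives (i) and (ii), and Sec. IV derives (iii). Section V discusses the consequences for quantum criticality, and Sec. VI concludes. Error estimates are collected in three appendices.

## II. Theoretical formalism

### A. Pairing functional and Thouless criterion

We set $\hbar=2m=1$, so that the density of states per spin is $N_0=1/4\pi$. The contact attraction $v_0$ is related to the scattering length $a_{\rm 2D}$ by $1/v_0=-\int d^2k\,(2\pi)^{-2}(2k^2+2/a_{\rm 2D}^2)^{-1}$. The Fermi circles are fixed by $\mu_\sigma=k_{F\sigma}^2=k_F^2(1\pm p)$, with $0<p<1$. In the MSCT scheme, $\mu_\sigma$ stands for the shifted chemical potential. Positive constants $c$ and $C$ may depend on $p$ and may change from line to line.

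Let $\Delta(\mathbf r)$ be a bounded periodic pair field, and let $M=\overline{|\Delta|^2}$ be its spatial mean square. Integrating out the fermions gives the grand potential per unit area, relative to the normal state:

$$
\mathcal F[\Delta]=-\frac{M}{v_0}+E(H[\Delta])-E(H[0]),\qquad
H[\Delta]=\begin{pmatrix}-\nabla^2-\mu_\uparrow&\Delta\\ \Delta^*&\nabla^2+\mu_\downarrow\end{pmatrix}. \tag{1}
$$

Here $E(H)=\min_{0\le\gamma\le1}{\rm tr}\,H\gamma$. Traces are per unit area. They are computed on a large torus with a momentum cutoff, and both regulators are removed at the end.

The quadratic part of $\mathcal F$ is $\sum_{\mathbf Q}\alpha(Q)|\Delta_{\mathbf Q}|^2$, where $\alpha(Q)=-\Gamma_0(Q,0)^{-1}$ and $\Gamma_0$ is the $t$-matrix. It is known [7,10] that $\alpha$ is minimal at $Q^*=k_{F\uparrow}-k_{F\downarrow}$, and that

$$
\alpha(Q)=N_0\ln(Qa_{\rm 2D}/2)\qquad (Q\ge Q^*). \tag{2}
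$$

This expression does not depend on $\mu_\uparrow$ or $\mu_\downarrow$.

With $g=\ln(1/k_Fa_{\rm 2D})$, we measure the distance from the Thouless line by

$$
r=\frac{\alpha(Q^*)}{N_0}=g_T(p)-g,\qquad g_T(p)=\ln\frac{\sqrt{1+p}-\sqrt{1-p}}{2}. \tag{3}
$$

The coupling enters Eq. (1) only through $M/v_0$, so $\mathcal F=\mathcal F|_{r=0}+N_0rM$. The normal state thus minimizes $\mathcal F$ if and only if

$$
r\ge r_c(p)\equiv\sup_{\Delta}\frac{-\mathcal F[\Delta]|_{r=0}}{N_0M}. \tag{4}
$$

The Thouless criterion amounts to assuming that $r_c=0$.

### B. A variational bound

Because the spectrum is gapless, we replace second-order perturbation theory by an inequality. Let $H_1$ be translation invariant, with eigenvalues $E_n$. Let $V$ be Hermitian, change the momentum by $\pm\mathbf K\neq0$, and satisfy $\|V\|\le\sigma/2$. Then

$$
E(H_1+V)-E(H_1)\le-\sum_{E_n>0>E_l}\frac{|V_{nl}|^2}{E_n-E_l+\sigma}. \tag{5}
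$$

To prove this, let $P$ project on the negative spectrum of $H_1$, and define

$$
X=-\int_0^\infty dt\,e^{-\sigma t}e^{-tH_1}(1-P)VPe^{tH_1}.
$$

Then $X_{nl}=-V_{nl}/(E_n-E_l+\sigma)$ and $\|X\|\le1/2$. The operator $U=\sqrt{1-X^\dagger X}+X$ is an isometry on the range of $P$, so $\gamma=UU^\dagger$ is an admissible trial state.

For this state, ${\rm tr}\,H_1(\gamma-P)=\sum(E_n-E_l)|X_{nl}|^2$ exactly. The traces of $VP$, $VX^\dagger X$ and $VXX^\dagger$ vanish by momentum conservation. Since $0\le1-\sqrt{1-x}\le x$,

$$
{\rm tr}\,V\gamma=2\,{\rm Re\,tr}\,VX\sqrt{1-X^\dagger X}\le2\,{\rm Re\,tr}\,VX+\sigma\,{\rm tr}\,X^\dagger X .
$$

Adding the two contributions gives Eq. (5).

## III. Critical polarization

### A. Trial field and Fermi-surface geometry

In this section $k_F=1$. We take an FF wave with a weak, almost transverse phase modulation,

$$
\Delta(\mathbf r)=e^{i\mathbf Q\cdot\mathbf r}\left[\Delta_1+2i\phi\cos(\mathbf K\cdot\mathbf r)\right], \tag{6}
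$$

where $K$ is small and

$$
Q^2=Q^{*2}+\lambda^2K^2,\qquad 2\mathbf K\cdot\mathbf Q=K^2,\qquad \Delta_1=\beta K^2 . \tag{7}
$$

The positive numbers $\lambda$ and $\beta$ do not depend on $K$. Equation (7) implies $|\mathbf Q-\mathbf K|=Q$ and $|\mathbf Q+\mathbf K|^2=Q^{*2}+\lambda_+^2K^2$, with $\lambda_+=\sqrt{\lambda^2+2}$.

A gauge transformation removes the factor $e^{i\mathbf Q\cdot\mathbf r}$ and gives $H=H_1+V$, with

$$
H_1(\mathbf k)=\begin{pmatrix}a&\Delta_1\\ \Delta_1&b\end{pmatrix},\qquad V=-2\phi\cos(\mathbf K\cdot\mathbf r)\,\tau_2 .
$$

Here $a=k^2-\mu_\uparrow$, $b=\mu_\downarrow-|\mathbf k-\mathbf Q|^2$, and $\tau_2$ is a Pauli matrix. A prime will denote the shift $\mathbf k\to\mathbf k+\mathbf K$. The zero sets of $a,b,a',b'$ are four circles, any two of which cross transversally.

Consider a majority circle and a minority circle whose centers are a distance $(Q^{*2}+y)^{1/2}$ apart, with $y>0$ small. On each circle, the energy belonging to the other one is positive on a short arc. By the law of cosines, the half-angles of these arcs are, to leading order,

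$$
\theta_\uparrow=\frac{\rho\sqrt y}{Q^*},\qquad \theta_\downarrow=\frac{\sqrt y}{\rho\,Q^*},\qquad \rho=\sqrt{k_{F\downarrow}/k_{F\uparrow}}<1 .
$$

Each of our four circles carries two such arcs, whose midpoints are an angle $K/Q^*$ apart. In units of this angle, the half-angles are:

| Circle | Energies defining the arcs | Half-angles |
|---|---|---|
| $a=0$ | $b,\ b'$ | $\rho\lambda,\ \rho\lambda$ |
| $a'=0$ | $b',\ b$ | $\rho\lambda,\ \rho\lambda_+$ |
| $b'=0$ | $a',\ a$ | $\lambda/\rho,\ \lambda/\rho$ |
| $b=0$ | $a,\ a'$ | $\lambda/\rho,\ \lambda_+/\rho$ |

We choose $\lambda$ slightly below $1/(2\rho)$. The two half-angles then sum to less than 1 in the first row and to more than 1 in the other rows. For small $K$, the arcs are therefore disjoint in the first row and overlap in the others.

We also avoid the values of $\lambda$, at most two, for which $\lambda_+-\lambda=\rho^{\pm1}$. Then no three circles meet at a point.

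### B. Static fermion loops

Define

$$
L(e_1,\dots,e_n)=\int\frac{d\omega}{2\pi}\int\frac{d^2k}{(2\pi)^2}\prod_{j=1}^n\frac1{i\omega-e_j}.
$$

For $n=3$ we combine the denominators with Feynman parameters $x_j\ge0$, $\sum x_j=1$. The combined energy has the form $e=\sum x_je_j=sk^2+2\mathbf c\cdot\mathbf k+e_0$, and the frequency integral gives $-\delta'(e)$.

The extremal value of $e$ is $R/s$, where $R=se_0-|\mathbf c|^2$. Its density of states is a step of height $1/(4\pi|s|)$ starting at that value. Hence

$$
L(e_1,e_2,e_3)=\frac1{4\pi}\int_{\rm simplex}d^2x\;{\rm sgn}(s)\,\delta(R). \tag{8}
$$

A smooth momentum cutoff justifies the exchange of integrals. It affects only a shrinking strip around $s=0$, where $R<0$ and the integrand stays bounded.

Note that $R<0$ whenever $e$ takes both signs. All four energies are negative at $\mathbf k=-k_{F\downarrow}\hat{\mathbf Q}$. If the two arcs on a circle overlap, all three energies of that row are positive at some point next to the overlap. Then $R<0$ on the whole simplex, and

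$$
L(a',b,b')=L(a,a',b')=L(a,a',b)=0 . \tag{9}
$$

These identities persist under small changes of $\mu_\sigma$.

For the triple $(a,b,b')$ we use the weights $(1-x,\;x/2+y,\;x/2-y)$. Then $s=1-2x$ and

$$
R=-W^2x^2+(3\mu_\uparrow+\mu_\downarrow-Q^2)x-\mu_\uparrow-K^2y^2,
$$

where $W^2=2(\mu_\uparrow+\mu_\downarrow)-Q^2-K^2/4$. As $K\to0$, $W\to k_{F\uparrow}+k_{F\downarrow}$.

The maximum of $R$ lies at the interior point $y=0$, $x\simeq k_{F\uparrow}/W>1/2$, and equals

$$
R_{\max}=\frac{\mu_\uparrow K^2(1-4\rho^2\lambda^2)+\lambda^4K^4}{4W^2}>0 .
$$

On the boundary of the simplex $R<0$, because any two circles cross. The ellipse $R=0$ therefore lies inside the simplex, in the region $s<0$. Equation (8) gives

$$
L(a,b,b')=-\frac1{4WK}. \tag{10}
$$

Four-point loops reduce to three-point loops, as they do for density vertices [15]. Write $A=i\omega-a$ and $B=i\omega-b$. Then $A+B-A'-B'=2\mathbf K\cdot\mathbf Q=K^2$. Dividing this identity by $ABA'B'$ and integrating gives

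$$
L(a,b,a',b')=-\frac{L(a,b,b')}{K^2}=\frac1{4WK^3}. \tag{11}
$$

Loops with a repeated line are derivatives with respect to a chemical potential:

$$
L(a,a,b,b')=-\partial_{\mu_\uparrow}L(a,b,b')=-\frac1{4W^3K}. \tag{12}
$$

The three analogous derivatives of Eq. (9) vanish.

### C. Energy of the trial field

Appendix A shows that the expansions in $\Delta_1^2$ used below converge for small $\beta$, uniformly in $K$.

At $\phi=0$, every term beyond the quadratic one is a derivative of $\alpha(Q)$ with respect to $\mu_\uparrow$ and $\mu_\downarrow$, and vanishes by Eq. (2). The FF energy is thus exactly $\alpha(Q)\Delta_1^2$, as first found in Ref. [7].

Let $G=(i\omega-H_1)^{-1}$. At $\sigma=0$, the right-hand side of Eq. (5) is $\phi^2$ times the frequency and momentum integral of

$$
{\rm Tr}\,G\tau_2G'\tau_2=\frac{BA'+AB'-2\Delta_1^2}{(AB-\Delta_1^2)(A'B'-\Delta_1^2)} . \tag{13}
$$

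The term of order zero combines with $-2/v_0$ to give $\alpha(|\mathbf Q-\mathbf K|)+\alpha(|\mathbf Q+\mathbf K|)$. The coefficient of $\Delta_1^2$ is

$$
\frac1{A^2BB'}+\frac1{AA'B'^2}+\frac1{AA'B^2}+\frac1{A'^2BB'}-\frac2{ABA'B'} .
$$

By Eqs. (9)–(12), it integrates to $-1/(2WK^3)-1/(4W^3K)$.

Appendix A bounds all higher orders by $C\Delta_1^4/K^7$. It also shows that restoring $\sigma=4\phi$ in Eq. (5) costs at most $C_\beta\phi^3K^{-1}\ln(K/\phi)$, where only $C_\beta$ depends on $\beta$. At $r=0$, all three values of $\alpha$ are $O(K^2)$. Altogether,

$$
\mathcal F|_{r=0}\le CK^2(\Delta_1^2+\phi^2)-\phi^2K\left(\frac{\beta^2}{2W}-C\beta^4\right)+C_\beta\frac{\phi^3}{K}\ln\frac K\phi . \tag{14}
$$

Fix $\beta$ so small that the bracket is positive, and set $\phi=K^{9/4}$. The negative term is then of order $K^{11/2}$, while the other two are of orders $K^6$ and $K^{23/4}\ln(1/K)$. Thus $\mathcal F|_{r=0}<0$ for small $K$, and

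$$
\boxed{\,r_c(p)>0\quad\text{for every }0<p<1.\,} \tag{15}
$$

The normal phase ends at $g=g_T(p)-r_c(p)$. Equivalently, since the trial energy is continuous in $\mu_\sigma$, the critical polarization at a given coupling $g<-\tfrac12\ln2$ obeys

$$
p_c>2e^{g}\sqrt{1-e^{2g}} . \tag{16}
$$

The right-hand side is the Thouless value. The conclusion also holds at fixed densities: converting a small fraction of the area to the paired state, with the rest acting as a reservoir, lowers the energy.

The mechanism can be read from Eq. (14). Moving the pair momenta a distance $K^2$ outside the critical circle costs $K^2$ per unit $|\Delta|^2$. It gives access to the phase-sensitive vertex (11), of size $K^{-3}$, with no repulsive quartic term to oppose it. At amplitude $K^2$ this vertex yields a gain of order $K$. It couples three collinear wave vectors, so it is absent when all wave vectors lie on one circle.

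### D. Jump of the pair amplitude

Appendix B shows that $r_c$ is finite. It also shows that every pair field with sufficiently small $\Delta_{\max}=\sup|\Delta(\mathbf r)|$ satisfies

$$
\mathcal F[\Delta]\ge N_0\left(r-C\Delta_{\max}^{1/6}\right)M . \tag{17}
$$

The normal state is therefore locally stable for all $r>0$, and the Thouless line is its spinodal.

For $r\ge r_c/2$, Eq. (17) forces every field with $\mathcal F<0$ to have $\Delta_{\max}$ above a fixed positive value. Such fields exist for $r<r_c$, so the amplitude jumps at $r=r_c$.

## IV. Weak-coupling limit

The preceding estimates are not uniform as $p\to0$, so this limit needs a separate argument. It is described by quasiclassical theory, with $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $r=\ln(h/\Delta_0)$. We measure pair momenta in energy units, $\mathbf q=v_F\mathbf Q/2$.

At $r=0$ the only scale is $h$, so the supremum in Eq. (4) is a pure number $r_0$. For all fields and all $h\neq0$,

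$$
\mathcal F(h)\ge N_0M\left[\ln(|h|/\Delta_0)-r_0\right]. \tag{18}
$$

### A. Temperature as a regulator

The Zeeman field shifts all eigenvalues of $H$ rigidly. For a fixed pair field, the free energy at temperature $T$ is therefore an average of zero-temperature energies:

$$
\mathcal F_T(h)=\int dE\,\delta_T(E)\,\mathcal F(h+E),\qquad \delta_T(E)=\frac1{4T\cosh^2(E/2T)} . \tag{19}
$$

Take $h=\Delta_0=1$. Averaging Eq. (18) gives

$$
r_0\ge-\frac{\mathcal F_T}{N_0M}-CT^2 . \tag{20}
$$

We can thus bound the zero-temperature number $r_0$ using a convergent expansion at $T>0$.

### B. Quartic vertex

On a trajectory of direction $\hat{\mathbf n}$, the fermion determinant is given by the growth rate of the solutions of the Andreev equation. In Riccati form [16],

$$
\mathcal F_T=-\frac M{v_0}-4\pi N_0T\sum_{\omega_n>0}{\rm Re}\,\big\langle\overline{\Delta^*f}\big\rangle_{\hat{\mathbf n}},\qquad
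f=\tfrac12\mathcal R\,(\Delta-\Delta^*f^2). \tag{21}
$$

Here $\mathcal R$ multiplies the Fourier component $\mathbf q$ by $(w+i\mathbf q\cdot\hat{\mathbf n})^{-1}$, and $w=\omega_n-ih$.

One iteration gives the quartic term, which contains three such factors. Their product equals the average of $(w+i\mathbf q\cdot\hat{\mathbf n})^{-3}$ over the triangle spanned by the three wave vectors. Symmetrization joins two triangles into a parallelogram. Using $\langle(w+i\mathbf q\cdot\hat{\mathbf n})^{-1}\rangle=(w^2+q^2)^{-1/2}$, we obtain

$$
\frac{\mathcal F_T}{N_0}=\sum_j\kappa(q_j)|\Delta_j|^2+\frac18\sum_{\mathbf q_i+\mathbf q_k=\mathbf q_j+\mathbf q_l}J_{ijkl}\,\Delta_i\Delta_j^*\Delta_k\Delta_l^*+\dots \tag{22}
$$

The coefficients are the thermal averages, as in Eq. (19), of

$$
\kappa=\ln\frac q{\Delta_0}+{\rm arcosh}\max\!\left(1,\frac{|h|}q\right),\qquad
J=\partial_h^2\langle\kappa\rangle_{\square}={\rm Re}\left\langle\frac w{(w^2+q^2)^{3/2}}\right\rangle_{\!\square}. \tag{23}
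$$

In Eq. (23), $w=0^+-ih$, and $\langle\cdot\rangle_\square$ is the average of a function of $\mathbf q$ over the parallelogram $\mathbf q_i\mathbf q_j\mathbf q_k\mathbf q_l$.

Suppose that all vertices have $q>h>0$. For the terms $|\Delta_i|^2|\Delta_j|^2$, the parallelogram degenerates to a point or a segment. A point gives $J=0$. On a line at distance $x$ from the origin, with coordinate $t$, the integrand has the primitive

$$
\frac{wt}{(w^2+x^2)\sqrt{w^2+q^2}} .
$$

This is purely imaginary at both ends of the segment, so $J=0$ unless $h=x$.

For a parallelogram of area $S>0$ that does not contain the origin, radial integration gives

$$
SJ=-\oint d\varphi\,\frac{h\,\Theta(h-q)}{\sqrt{h^2-q^2}} .
$$

A side that is a chord of the disk $q<h$ has $q=x/\cos\varphi$. It contributes $+\pi$ if it faces the origin and $-\pi$ otherwise. If the only chord faces the origin,

$$
J=\pi/S . \tag{24}
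$$

As a check, a rectangle centered on the origin with four chords gives $SJ=2\pi-4\pi$. This reproduces Eq. (32) of Ref. [6], with $J=4\tilde J$.

### C. Four-wave trial field

Take the four wave vectors

$$
\mathbf q=(1\pm\ell,\ \pm2\sqrt\ell\,), \tag{25}
$$

with amplitudes $\psi,\psi,\psi,-\psi$. They satisfy $q\ge1+\ell$ and $\ln q\le3\ell$, and they span a rectangle of area $S=8\ell^{3/2}$. Its diagonals lie at distance $(1+\ell/4)^{-1/2}\simeq1-\ell/8$ from the origin.

For small $\ell$ and $|h-1|<\ell/10$, all degenerate terms vanish and only the left side is a chord. The eight orderings of the four distinct vertices then give the quartic energy $-N_0\pi\psi^4/S$.

Set $\ell=\Lambda T$ and $\psi=T/\Lambda$, with $\Lambda\ge2$. Including the errors bounded in Appendix C,

$$
\frac{\mathcal F_T}{N_0M}\le3\Lambda T-\sqrt T\left[\frac{\pi}{32}\Lambda^{-7/2}-C\Lambda^{-4}-Ce^{-\Lambda/20}\right]. \tag{26}
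$$

Choose $\Lambda$ so large that the bracket is positive, and then choose $T$ small. Equation (20) gives

$$
\boxed{\,h_c=e^{r_0}\Delta_0,\qquad r_0>0\,} \tag{27}
$$

at zero temperature. Appendix B gives the upper bound $r_0\le1$.

## V. Fate of the non-Fermi-liquid behavior

Throughout the stable normal phase, the static $t$-matrix obeys $|\Gamma_0(Q,0)|\le1/(N_0r_c)$. The asymptotic $\omega^{2/3}$ damping, the closure of the Fermi step and the exponents $z_b=z_f=3$ of Ref. [10] all require $r\to0$. They therefore describe the end point of a metastable branch. In equilibrium they can appear only as a crossover.

To see what this means for the quasiparticle weight $Z_\sigma$, take $p\ll1$ and $r\ll1$. Two Fermi momenta that deviate by an angle $\varphi$ from being antiparallel have $Q^2\simeq k_F^2(p^2+\varphi^2)$. The singular part of the $t$-matrix self-energy then gives

$$
Z_\sigma^{-1}-1\simeq\int\frac{d\varphi}{2\pi}\,\frac1{r+\varphi^2/2p^2}=\frac p{\sqrt{2r}} . \tag{28}
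$$

For $r\to0$ this reproduces the square-root law of Ref. [10]. The transition intervenes at $r=r_0$, however, where the correction is only of order $p$.

Equations (15), (17) and (27) are statements about the saddle-point functional. Their extension to the interacting gas rests on standard power counting, which we have not made rigorous. It applies in two limits:

- **Many flavors.** With $N$ fermion flavors the action is proportional to $N$, and the $t$-matrix is the leading correction [17]. The margin $r_c(p)$ does not depend on $N$.
- **Weak coupling.** For the physical gas, the action of a coherence cell is of order $E_F/h=1/p$. Particle-hole processes rescale $\Delta_0$ [18] and otherwise give corrections of order $1/|g|$. The margin $r_0$ does not shrink with $p$.

The transition is thus preempted in both limits in which the expansion around the saddle point is controlled.

By Eq. (19), the normal state at $0<r<r_c$ remains metastable at sufficiently low $T>0$. The low-temperature end of the cascade of Ref. [6] is therefore preempted as well.

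## VI. Conclusions

We have shown that the Thouless criterion does not locate the ground-state transition of the 2D pairing functional at any polarization $0<p<1$. Pair fields with wave vectors slightly outside the critical circle gain more from a singular quartic vertex than they lose at quadratic order. The normal phase consequently ends at a larger polarization, with a jump of the pair amplitude and a finite pair susceptibility.

Several questions remain open. Our trial fields were chosen to make the error terms tractable. They give no useful numerical value for $r_c$, which may be small. We have not decided whether the ordered state fills space at once or first appears as dilute regions of finite amplitude. For the physical gas at intermediate coupling, fluctuations have no small parameter and could change the outcome.

The vertex (11) originates near the point where the Fermi circles touch. We therefore expect a similar effect for anisotropic 2D Fermi surfaces, although we have not proved it.

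## Appendix A: Error terms for the three-wave field

### 1. Phase space

For any $\mathbf Q$, the combination $a+b$ is linear in $\mathbf k$, and $d^2k=\tfrac12da\,d\theta$. For small $x$, the conditions $|a|<x$ and $|a+b|<x$ confine $\cos\theta$ to an interval of length $O(x)$. Hence, uniformly in $\mathbf Q$,

$$
{\rm area}\{|a|+|b|<x\}\le C\min(x^{3/2},x). \tag{A1}
$$

In the same coordinates, $\int d\theta\,(x+|a+b|)^{-2}\le Cx^{-3/2}$. The larger of $|a|$ and $|b|$ is at least $|a+b|/2$, so

$$
\int d^2k\,(x+|a|)^{-2}(x+|b|)^{-2}\le Cx^{-5/2}. \tag{A2}
$$

### 2. Deformation of the momentum contour

We construct a compactly supported vector field $\mathbf u(\mathbf k)$ with $\mathbf u\cdot\nabla e\ge cK^2$ near the circle $e=0$, for each $e\in\{a,b,a',b'\}$.

Take $\mathbf Q$ along $x$, and set $k_x=k_{F\uparrow}+K^2X$, $k_y=KY$. On bounded sets of $(X,Y)$, the functions $e/K^2$ and their derivatives converge as $K\to0$. The limiting zero sets are four parabolas, which by Sec. III A cross transversally and only two at a time. A suitable vector therefore exists at each point, and a partition of unity joins these local choices.

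Outside a large bounded set of $(X,Y)$, the majority and minority circles are much farther apart than $K^2$. There we use $\mathbf u=K^2\sum_e\chi(e/K^2)\nabla e$, with $\chi$ a bump function. This works because $\nabla a\cdot\nabla a'>0$ and $\nabla b\cdot\nabla b'>0$ near the respective circles.

Now multiply $\mathbf u$ by a small constant independent of $K$. Since $e(\mathbf k-i\mathbf u)=e-i\mathbf u\cdot\nabla e\mp u^2$, we obtain for $\omega>0$

$$
|i\omega-e(\mathbf k-i\mathbf u)|\ge c\,(\omega+|e(\mathbf k)|+K^2). \tag{A3}
$$

The Jacobian of the deformation is bounded.

On the deformed contour, $|\Delta_1^2/AB|$ and $|\Delta_1^2/A'B'|$ are at most $C\beta^2$, so the geometric series converge for small $\beta$. The deformed and original momentum integrals agree at large $\omega$ by Cauchy's theorem, and hence at all $\omega>0$ by analyticity. Negative frequencies follow by complex conjugation.

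The terms of Eq. (13) beyond order $\Delta_1^2$ are bounded by

$$
C\frac{\Delta_1^4}{K^4}\left(|AB|^{-2}+|AB'|^{-2}+|A'B|^{-2}+|A'B'|^{-2}\right).
$$

Equations (A2) and (A3), with $x=\omega+K^2$, bound their integral by $C\Delta_1^4/K^7$.

### 3. Cost of the regulator

For any two branches $E$ and $E'$ of $H_1$, let $\mathcal A(x)$ be the area on which $|E(\mathbf k)|+|E'(\mathbf k+\mathbf K)|<x$. We claim that $\mathcal A(x)\le C_\beta\min(x^2/K,x)$.

For $x\ge\Delta_1$, each branch lies within $\Delta_1$ of $a$ or $b$. The claim follows from Eq. (A1) for opposite spins, and from the linearity of $a'-a$ and $b'-b$ for equal spins.

For $x<\Delta_1$ and small $\beta$, the set lies near the crossings of an unprimed and a primed circle. There the other two energies exceed $cK^2$ in modulus. The branches are then small smooth perturbations of the normal-state energies, and the Jacobian of $\mathbf k\mapsto(E,E')$ remains at least $cK$. This proves the claim.

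Since $|V_{nl}|\le\phi$, changing $\sigma$ from $0$ to $4\phi$ in Eq. (5) costs at most

$$
C\phi^3\int\frac{d\mathcal A(x)}{x(x+\phi)}\le C_\beta\frac{\phi^3}K\ln\frac K\phi .
$$

## Appendix B: Local stability of the normal state

Write $H[\Delta]=H_0+V$. Let $e_n$ be the eigenvalues of $H_0$, and set $d_{nl}=|e_n|+|e_l|$. Let $D$ be the difference of the negative spectral projectors of $H[\Delta]$ and $H_0$.

The operator $\mathcal S={\rm sgn}H_0$ commutes with $D^2$, and $D=D_{\rm od}+\mathcal SD^2$, where $D_{\rm od}$ connects energies of opposite sign. Thus

$$
\mathcal F=-\frac M{v_0}+\frac12\sum_{n,l}d_{nl}|D_{nl}|^2+{\rm tr}\,VD_{\rm od}+{\rm tr}\,V\mathcal SD^2 . \tag{B1}
$$

Minimizing freely over all $D_{nl}$ gives $\mathcal F\ge-M/v_0-\tfrac12\sum|V_{nl}|^2/d_{nl}$. The pairs of opposite sign reproduce $\sum\alpha(Q)|\Delta_{\mathbf Q}|^2\ge N_0rM$. The remaining pairs occupy a bounded area of momentum space, so by Eq. (A1) they contribute at most $CM$. Hence $r_c<\infty$.

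In the quasiclassical limit, $a,b=\eta\pm\xi$ on each trajectory. The remaining pairs then contribute $N_0M\int_{|\xi|<|\eta|}d\xi/(2|\eta|)=N_0M$, which gives $r_0\le1$.

To obtain Eq. (17), we bound the last term of Eq. (B1) in terms of $\mathcal K={\rm tr}\min(|H_0|,1)D^2$. Let $\Pi$ project on $|e_n|<\epsilon<1$, and let $\bar\Pi=1-\Pi$. By the Cauchy-Schwarz inequality and Eq. (A1),

$$
|{\rm tr}\,\Pi V\Pi\mathcal SD^2|\le C\epsilon^{1/4}\sqrt{M\mathcal K}.
$$

The rest of $V$ is $V\bar\Pi+\bar\Pi V-\bar\Pi V\bar\Pi$. Since ${\rm tr}\,\bar\Pi D^2\le\mathcal K/\epsilon$, its contribution is at most

$$
2\sqrt{(\mathcal K/\epsilon)\,{\rm tr}\,V^2D^2}+\Delta_{\max}\mathcal K/\epsilon .
$$

Here ${\rm tr}\,V^2D^2=\overline{|\Delta|^2\varrho}$, where $\varrho(\mathbf r)$ is the density of $D^2$. We estimate it by Rumin's method [19]. Let $\varrho_E$ be the density of $D^2$ restricted to $|e_n|>E$, so that $\int_0^1dE\,\overline{\varrho_E}=\mathcal K$. Because $\|D\|\le1$ and the density of states is bounded, $\varrho\le2\varrho_E+CE$. Integrating this inequality over $0<E<|\Delta(\mathbf r)|^2/\Delta_{\max}$ gives

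$$
\overline{|\Delta|^2\varrho}\le C\Delta_{\max}(\mathcal K+M).
$$

With $\epsilon=\Delta_{\max}^{2/3}$, the last term of Eq. (B1) is therefore bounded by $\zeta(\mathcal K+M)$, where $\zeta=C\Delta_{\max}^{1/6}$.

Absorbing $\zeta\mathcal K$ lowers each $d_{nl}$ by at most $2\zeta\min(d_{nl},1)$. We now minimize over $D_{\rm od}$. Equation (A1) gives $\sum|V_{nl}|^2\min(d_{nl},1)/d_{nl}^2\le CM$, so $\mathcal F\ge N_0rM-C\zeta M$. This is Eq. (17).

## Appendix C: Error terms for the four-wave field

### 1. Higher orders

Let $\|\cdot\|$ denote the sum of the moduli of the Fourier coefficients. Then $\|\Delta\|=4\psi$ and $\|\mathcal R\|\le1/\omega_n$. Set $f_1=\tfrac12\mathcal R\Delta$ and $z=\|f_1\|\le2\psi/\omega_n$.

Since $4\psi<\pi T$, the equation for $f$ in Eq. (21) is a contraction on the ball $\|f\|\le2z$. Its solution obeys $\|f-f_1\|\le8\psi z^2/\omega_n$.

For any function $F$, we have $|\tfrac12\overline{\Delta^*\mathcal RF}|\le z\|F\|$. Replacing $f^2$ by $f_1^2$ in Eq. (21) therefore changes $\overline{\Delta^*f}$ by at most $96\psi^2z^4/\omega_n$.

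The angular average satisfies $\langle|w+i\mathbf q\cdot\hat{\mathbf n}|^{-4}\rangle\le C\omega_n^{-7/2}$, so $\langle z^4\rangle\le C\psi^4\omega_n^{-7/2}$. After the frequency sum, the error in $\mathcal F_T/N_0M$ is at most $C\psi^4T^{-7/2}=C\sqrt T\,\Lambda^{-4}$.

### 2. Thermal tails

Write $h=1+E$. The $h$-dependent part of $\langle\kappa\rangle_\square$ is bounded by $C\sqrt{\ell+|E|}$. For $|E|<\ell/10$ it equals a polynomial of degree at most two, because $J$ is constant there. Outside this window, both the function and the polynomial are bounded by $C\sqrt\ell\,(1+|E|/\ell)^2$.

In the thermal average of $J$, we move the two derivatives onto $\delta_T$ and use $|\delta_T''|\le CT^{-3}e^{-|E|/T}$. The average then differs from the value inside the window by at most $CT^{-3/2}e^{-\Lambda/20}$. Likewise, the thermal average of $\kappa(q_j)$ exceeds $\ln q_j$ by at most $C\sqrt T\,e^{-\Lambda}$. Since $\psi\le T$, these two errors give the last term of Eq. (26).
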